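\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathscr O}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Psef}{\mathrm{Psef}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Serre duality and Fano varieties with $\Nef(X)=\Psef(X)$]{Serre duality and Fano varieties with $\Nef(X)=\Psef(X)$ and $\rho(X)\ge\dim X-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
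We give a short proof of Ou's classification of Fano varieties $X$ with locally factorial canonical singularities, $\Nef(X)=\Psef(X)$ and $\rho(X)=\dim X-1$. The same argument proves Druel's classification for $\rho(X)=\dim X$, and it determines the exceptions that appear when $X$ is singular in codimension $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fano manifolds have been classified only up to dimension three. In higher dimension one looks instead at classes singled out by a positivity condition. One such condition is that every effective divisor be nef, that is, $\Nef(X)=\Psef(X)$. It holds for rational homogeneous spaces, and more generally for the Fano manifolds with nef tangent bundle that appear in the Campana--Peternell conjecture (see \cite[\S 1]{Ou15}). It forces the Picard number $\rho(X)$ to be at most $\dim X$, by Wi\'sniewski \cite[Thm.~2.2]{Wis91} for manifolds and by Druel \cite[Lem.~4.9]{Dru16} for mildly singular varieties. We are concerned with the two largest values of $\rho(X)$, and so with the following condition.
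\begin{enumerate}
\item[$(*)$] $X$ is Fano, locally factorial and canonical, $\Nef(X)=\Psef(X)$, and $\rho(X)\ge \dim X-1$.
\end{enumerate}
By convention a point satisfies $(*)$. The largest value was treated by Druel \cite[Thm.~1.1 and Prop.~10.4]{Dru16}.

\begin{thm}[Druel]\label{thm-druel}
If $X$ satisfies $(*)$ and $\rho(X)=\dim X$, then $X$ is a product in which each factor is either $\p^1$ or a double cover of some $(\p^1)^r$, $r\ge3$, with prime branch divisor of degree $(2,\dots,2)$.
\end{thm}

The next value was treated by Ou, first for threefolds and then in general \cite[Thms.~1.2 and 1.3]{Ou15}.

\begin{thm}[Ou]\label{thm-3f}
A threefold with isolated singularities and Picard number $2$ which satisfies $(*)$ is one of the following:
\begin{enumerate}
\item[1.] $\p^1\times\p^2$, or a double cover of it with prime branch divisor of degree $(2,2)$ or $(2,4)$;
\item[2.] a hypersurface of degree $(1,1)$, $(1,2)$ or $(2,2)$ in $\p^2\times\p^2$;
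\item[3.] a double cover of a smooth hypersurface of degree $(1,1)$ in $\p^2\times\p^2$, with prime branch divisor cut out by a hypersurface of degree $(2,2)$.
\end{enumerate}
\end{thm}

\begin{thm}[Ou]\label{thm-main}
Suppose that $X$ satisfies $(*)$, is smooth in codimension $2$, and has $\rho(X)=\dim X-1$. Then $X\cong X_1\times X_2$, where
\begin{enumerate}
\item[-] $X_1$ is a point, or satisfies the hypotheses and the conclusion of Theorem \ref{thm-druel};
\item[-] $X_2$ is $\p^2$, a threefold as in item 2 or 3 of Theorem \ref{thm-3f}, or a variety given by Construction \ref{const-p2} or \ref{const-W}.
\end{enumerate}
In particular, for some $s\ge0$ there is a finite morphism of degree $1$, $2$ or $4$ from $X_2$ onto $(\p^1)^s\times\p^2$ or onto $(\p^1)^s\times W$, with $W\subseteq\p^2\times\p^2$ a normal hypersurface.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm-main}. We use no result from \cite{Dru16} or \cite{Ou15}, and we obtain Theorems \ref{thm-druel} and \ref{thm-3f} at the same time.

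Call \emph{$E_8$-surface} a del Pezzo surface of degree $1$ and Picard number $1$ whose only singularity is a Du Val point of type $E_8$. Ou points out that, because of these surfaces, smoothness in codimension $2$ cannot be dropped from Theorem \ref{thm-main}. Our argument never uses that hypothesis, and it shows that they are the only obstruction.

\begin{thm}\label{thm-general}
Suppose that $X$ satisfies $(*)$ and $\rho(X)=\dim X-1$. Then either the conclusion of Theorem \ref{thm-main} holds, or $X$ is the product of an $E_8$-surface with a variety $X_1$ as in that theorem.
\end{thm}

\textit{Outline of the proof.} We keep Ou's inductive plan: find a fibration $X\to\p^1$, complete it to a finite morphism $\phi\colon X\to Y\times\p^1$, and apply the theorem to $Y$. The plan has two difficult steps, and we replace the proofs of both.

The first is the existence of the fibration when $\dim X\ge4$. Ou reduces this to fourfolds, and then studies their images in $(\p^2)^3$ with the help of the classification of threefolds \cite[\S7]{Ou15}. We compute instead the quartic form $D\mapsto D^4$ of a counterexample. It has exactly two linear factors, whereas each of the three or more facets of the nef cone should give one (Section \ref{sec-4f}).

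The second is the control of $\phi$. In \cite[\S\S 6, 8, 9]{Ou15} this is done case by case, according to the shape of $Y$ and of several Stein factorizations. It takes a series of classification results for finite morphisms between Fano threefolds, as well as Theorem \ref{thm-druel} and \cite[Thm.~1.3]{Dru16}. We prove directly, without the classification of $Y$, that $\deg\phi\le2$ (Section \ref{sec-finite}). The tool is Serre duality for the polynomial $\chi(X,\sO_X(D))$, evaluated at fractional classes. The same tool disposes of threefolds with no fibration onto $\p^1$ (Section \ref{sec-3f}). It follows that $X$ is a fibre product of double covers, and the list is read off from the ampleness of $-K_X$ (Section \ref{sec-proof}).

\textit{Sources of the ideas.} Lemmas \ref{lem-prime} and \ref{lem-base} are variants of observations in \cite[\S\S3--4]{Dru16}, and Lemma \ref{lem-surface} is known (compare \cite[Lem.~6]{MZ88}). We include their short proofs. The use of the form $D^n$ to restrict contractions of fibre type goes back to \cite{Wis91}. The symmetry of the Euler characteristic as a polynomial on $\N^1(X)$ is studied in \cite{BLS10}, and this polynomial is applied to other classification problems for Fano varieties in \cite{OSWW17} and \cite{Wat26}. Identity \eqref{eq-3f} plays the role that the relation $-K_X\cdot c_2(X)=24$ plays for smooth threefolds in \cite{MM83}.

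\section{Notation and preliminaries}

The ground field is $\mathbb C$, and our terminology for singularities is that of \cite{KM98}. Divisors have integer coefficients unless they are called $\Q$-divisors. The real vector space of numerical classes of divisors is $\N^1(X)$, and $\NE(X)$ is the Mori cone. A \emph{fibration} is a surjective morphism $f\colon X\to Y$ with connected fibres between normal projective varieties. For $X$ Fano, it is a \emph{Mori fibration} if $\rho(X)-\rho(Y)=1$ and $\dim Y<\dim X$. If $Y$ is locally factorial, then so is $Y\times\p^1$, and $\Pic(Y\times\p^1)=\Pic(Y)\oplus\Z$.

Let $X$ be an $n$-dimensional Fano variety with locally factorial canonical singularities. Its singularities are rational, hence Cohen--Macaulay \cite[Thm.~5.22]{KM98}. We rely on three standard theorems.

\begin{enumerate}
\item[(A)] \emph{Cone and contraction theorems} \cite[\S\S 3-2 and 4-2]{KMM87}. The cone $\NE(X)$ is rational polyhedral, and its faces correspond to the fibrations $f\colon X\to Y$. A divisor of degree $0$ on all curves contracted by $f$ is linearly equivalent to the pullback of a Cartier divisor on $Y$. Consequently the faces of $\Nef(X)$ are the cones $f^*\Nef(Y)$, nef $\Q$-divisors are semiample, and numerically equivalent divisors are linearly equivalent.
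\item[(B)] \emph{Vanishing} \cite[Thm.~1-2-5]{KMM87}. For every fibration $f\colon X\to Y$ and $i>0$, we have $R^if_*\sO_X=0$.
\item[(C)] \emph{Images} \cite[Thm.~3.1]{FG12}. For every fibration $X\to Y$ there is an effective $\Q$-divisor $\Delta$ on $Y$ such that $(Y,\Delta)$ is klt and $-(K_Y+\Delta)$ is ample.
\end{enumerate}

By Riemann--Roch on a resolution, $D\mapsto\chi(X,\sO_X(D))$ extends uniquely to a polynomial $\chi_X$ on $\N^1(X)$, and
\begin{equation}\label{eq-RR}
\chi_X(D)=\frac{D^n}{n!}-\frac{K_X\cdot D^{n-1}}{2\,(n-1)!}+(\text{terms of degree}\le n-2\text{ in }D).
\end{equation}
By (B) we have $\chi_X(0)=1$. Let $f\colon X\to Y$ be a fibration onto another variety of the same kind. Serre duality and (B) give
\begin{equation}\label{eq-chi}
\chi_X(D)=(-1)^n\chi_X(K_X-D)\qquad\text{and}\qquad \chi_X(f^*E)=\chi_Y(E).
\end{equation}
These are identities of polynomials. They therefore hold for all $D\in\N^1(X)$ and $E\in\N^1(Y)$, integral or not.

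\section{Double covers}

Let $\phi\colon X\to P$ be a finite morphism of degree $2$ from a normal variety onto a locally factorial one. The trace-free part of $\phi_*\sO_X$ is reflexive of rank one, so $\phi_*\sO_X=\sO_P\oplus\sO_P(-L)$ for a divisor $L$. Thus $X$ is given in the total space of $\sO_P(L)$ by an equation $z^2=s$, where $s\in H^0(P,2L)$. We say that $\phi$ is \emph{associated with} $L$. The branch divisor $\operatorname{div}(s)$ is reduced because $X$ is normal, and $K_X\sim\phi^*(K_P+L)$.

\begin{lemma}\label{lem-prime}
Suppose moreover that $X$ is projective and locally factorial, that $L\not\equiv0$, and that $\phi^*\colon\Pic(P)\to\Pic(X)$ is onto. Then the branch divisor is prime.
\end{lemma}

\begin{proof}
Let $E$ be a prime component of $\operatorname{div}(z)\neq0$. For some divisor $A$ on $P$, we have $E=\operatorname{div}(\sigma)$ with
\[
\sigma\in H^0(X,\phi^*A)=H^0(P,A)\oplus z\,H^0(P,A-L).
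\]
The covering involution preserves $E$, so $\sigma$ lies in one of the two summands. Elements of the first vanish to even order along $E$, since $\phi$ ramifies there. Hence $z$ divides $\sigma$, and $\operatorname{div}(z)=E$.
\end{proof}

\section{Construction of the varieties in Theorem \ref{thm-main}}

We restate Constructions 4.1 and 4.6 of \cite{Ou15}. Let $r,s\ge1$. We write $U_r$, or $U'_r$, for any double cover of $(\p^1)^r\times\p^2$ with prime branch divisor of degree $(2,\dots,2,2)$. It comes with a projection to $\p^2$.

\begin{const}\label{const-p2}
The varieties built on $\p^2$ are:
\begin{enumerate}
\item[1.] double covers of $(\p^1)^r\times\p^2$ with prime branch divisor of degree $(2,\dots,2,2)$ or $(2,\dots,2,4)$;
\item[2.] fibre products $U_r\times_{\p^2}U'_s$ whose projection onto $U_r\times(\p^1)^s$ has prime branch divisor.
\end{enumerate}
\end{const}

\begin{const}\label{const-W}
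Let $B_1=B_2=\p^2$. The varieties built on a normal hypersurface $W\subseteq B_1\times B_2$ are:
\begin{enumerate}
\item[1.] for $W$ of degree $(1,1)$, double covers of $(\p^1)^r\times W$ with prime branch divisor of degree $(2,\dots,2,2,2)$;
\item[2.] for $W$ of degree $(1,1)$ or $(1,2)$, fibre products $U_r\times_{B_1}W$;
\item[3.] for $W$ of degree $(1,1)$, fibre products $U_r\times_{B_1}W\times_{B_2}U'_s$.
\end{enumerate}
\end{const}

\section{Fibrations on varieties satisfying $(*)$}

\begin{lemma}\label{lem-base}
If $X$ satisfies $(*)$ and $f\colon X\to Y$ is a fibration, then $Y$ satisfies $(*)$, and
\[
\dim Y-\rho(Y)\le\dim X-\rho(X).
\]
In particular $\rho(X)\le\dim X$, and a fibration of relative dimension $1$ on $X$ is a Mori fibration.
\end{lemma}

\begin{proof}
By (A) and induction on $\rho(X)-\rho(Y)$, we may assume that $f$ contracts an extremal ray $R$. The pullback of an ample divisor on $Y$ lies on the boundary of $\Nef(X)=\Psef(X)$, so it is not big. Hence $\dim Y<\dim X$, which gives the inequality.

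Let $D$ be a prime divisor on $Y$, let $Y^\circ$ be the smooth locus, and let $E$ be the closure in $X$ of the pullback of $D|_{Y^\circ}$. As $E$ misses a general fibre, $E\cdot R=0$. By (A), $\sO_X(E)\cong f^*\mathscr M$ for a line bundle $\mathscr M$. By the projection formula, $\mathscr M$ and $\sO_Y(D)$ agree on $Y^\circ$, hence on $Y$. So $Y$ is locally factorial.

Effective divisors on $Y$ are nef, because their pullbacks are. In particular the divisor $\Delta$ of (C) is nef, and $-K_Y$ is ample. Finally $Y$ is klt and $K_Y$ is Cartier, so $Y$ is canonical.
\end{proof}

\begin{lemma}\label{lem-dichotomy}
Let $X$ satisfy $(*)$.
\begin{enumerate}
\item[1.] For every fibration $g\colon X\to\p^1$ there is a Mori fibration $f\colon X\to Y$ such that $f\times g\colon X\to Y\times\p^1$ is finite and surjective.
\item[2.] If $X$ has no fibration onto $\p^1$, then $\dim Y=\rho(Y)+1$ for every fibration $X\to Y$ with $\dim Y>0$.
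\item[3.] If $\rho(X)\ge2$, then $X$ has a Mori fibration of relative dimension $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $f$ contract an extremal ray that $g$ does not contract. Then $f\times g$ contracts no curve, so it is finite. It is surjective because $\dim Y<\dim X$.

2. Choose a fibration $Y\to B$ with $\rho(B)=1$. Since $B$ is Fano and is not $\p^1$, we have $\dim B\ge2$. Lemma \ref{lem-base} gives $1\le\dim B-\rho(B)\le\dim Y-\rho(Y)\le1$.

3. This follows from 1 or from 2, whichever applies.
\end{proof}

\section{Surfaces and threefolds}\label{sec-3f}

\begin{lemma}\label{lem-surface}
A surface $S$ satisfying $(*)$ is $\p^2$, $\p^1\times\p^1$ or an $E_8$-surface. In the last case $\Pic(S)=\Z K_S$.
\end{lemma}

\begin{proof}
The minimal resolution $\tilde S$ is a weak del Pezzo surface, so $\Pic(\tilde S)$ is a unimodular lattice of rank $10-K_S^2$. Since $S$ is locally factorial, $\Pic(\tilde S)$ is the orthogonal sum of $\Pic(S)$ and the lattice $\Lambda$ spanned by the exceptional $(-2)$-curves. So $\Lambda$ is even, negative definite and unimodular, of rank $10-K_S^2-\rho(S)\le8$. Such a lattice is $0$ or $E_8$ \cite[Ch.~V]{Ser73}. In the first case $S$ is a smooth del Pezzo surface without negative curves. In the second case $K_S^2=\rho(S)=1$, and the exceptional curves form a single $E_8$ configuration.
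\end{proof}

\begin{prop}\label{prop-3f}
Let $X$ be a threefold satisfying $(*)$ with no fibration onto $\p^1$. Then $X$ is as in item 2 or 3 of Theorem \ref{thm-3f}. The two projections $X\to\p^2$ are fibrations, and the pullbacks $H_1,H_2$ of a line generate both the group $\Pic(X)$ and the cone $\Nef(X)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-dichotomy}, $\rho(X)=2$ and the two Mori fibrations $f_i\colon X\to B_i$ map onto surfaces of Picard number $1$. By Lemma \ref{lem-surface}, the ample generator $h_i$ of $\Pic(B_i)$ satisfies $h_i^2=1$ and $-K_{B_i}\sim r_ih_i$, where $r_i=3$ if $B_i=\p^2$ and $r_i=1$ otherwise. The classes $H_i=f_i^*h_i$ span $\Nef(X)$, and $H_i^2$ is the class of a general fibre of $f_i$, which is a smooth rational curve of anticanonical degree $2$. So the integers $d_1=H_1H_2^2$ and $d_2=H_1^2H_2$ are positive, and
\[
-K_X\equiv a_1H_1+a_2H_2\qquad\text{with }a_i=2/d_i.
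\]
By \eqref{eq-chi} we have $\chi_{B_1}(-a_1h_1)=\chi_X(-a_1H_1)=-\chi_X(-a_2H_2)=-\chi_{B_2}(-a_2h_2)$. By \eqref{eq-RR}, this reads
\begin{equation}\label{eq-3f}
(a_1^2-r_1a_1+2)+(a_2^2-r_2a_2+2)=0.
\end{equation}
Now $a_i^2-r_ia_i+2\ge(a_i-1)(a_i-2)\ge0$, since $2/d_i$ cannot lie strictly between $1$ and $2$. Hence $r_i=3$ and $d_i\in\{1,2\}$. In particular $B_i=\p^2$ and $a_i=3-d_i$.

Let $D\equiv n_1H_1+n_2H_2$ be a divisor. Intersecting with $H_2^2$ and $H_1^2$ gives $n_id_i\in\Z$. If one $n_i$ is an integer, then so is the other, by (A) applied to $D-n_iH_i$. If neither is, then $d_1=d_2=2$ and $\frac12(H_1+H_2)$ is the class of a divisor. This is absurd, as its cube is $3/2$. So $H_1,H_2$ generate $\Pic(X)$.

The morphism $\phi=f_1\times f_2$ is finite, say of degree $e$, onto a hypersurface $W\subseteq\p^2\times\p^2$ of degree $(d_1/e,d_2/e)$. Suppose that $e=1$. Then $\phi$ is the normalization, and duality for $\phi$ identifies the conductor ideal in $\sO_X$ with $\omega_X\otimes\phi^*\omega_W^{-1}$. This sheaf is trivial because $a_i=3-d_i$. So the conductor is the unit ideal, and $X\cong W$.

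Otherwise $e=d_1=d_2=2$, and $W$ is defined by a bilinear form. Every prime divisor $E$ on $X$ is nef and numerically nonzero, so $EH_1H_2>0$. Hence $W$ contains no plane $\{x\}\times\p^2$. The form is therefore nondegenerate, and $W$ is smooth. Comparing canonical classes, we see that $X\to W$ is associated with $\sO_W(1,1)$. Its branch divisor is prime by Lemma \ref{lem-prime}, and it is cut out by a hypersurface of degree $(2,2)$ because $H^1(\p^2\times\p^2,\sO(1,1))=0$.
\end{proof}

\section{Case of dimension at least $4$}\label{sec-4f}

\begin{prop}\label{prop-4f}
If $X$ satisfies $(*)$ and $\dim X\ge4$, then $X$ has a fibration onto $\p^1$.
\end{prop}

\begin{proof}
Suppose not. After replacing $X$ by the base of a fibration, we may assume that $\rho(X)=3$. By Lemma \ref{lem-dichotomy}, $X$ is then a fourfold, the edges of $\Nef(X)$ come from surfaces, and its facets come from threefolds. Let $H_1,H_2,H_3$ be $\Q$-divisors spanning three consecutive edges. They form a basis of $\N^1(X)$. Every intersection number containing a factor $H_i^3$ vanishes, and $H_1^2H_2^2=H_2^2H_3^2=0$.

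Let $f\colon X\to Y$ be the fibration given by the facet spanned by $H_1$ and $H_2$, and regard these as classes on the threefold $Y$. There $H_i^3=0$, and $H_i^2$ is a positive multiple of the class of a curve. As $H_1+H_2$ is ample on $Y$, the numbers $H_1^2H_2$ and $H_1H_2^2$ are positive. We rescale $H_1$ to make them equal. Then $H_1^2-H_1H_2+H_2^2$ has degree $0$ against $H_1$ and $H_2$. Since $Y$ is locally factorial, it has degree $0$ against every Weil divisor on $Y$, in particular against $f_*(D\cdot D')$ for any divisors $D,D'$ on $X$. We treat $H_3$ in the same way. The projection formula then gives, on $X$,
\[
(H_1^2-H_1H_2+H_2^2)\cdot DD'=0\qquad\text{and}\qquad(H_3^2-H_2H_3+H_2^2)\cdot DD'=0 .
\]
Taking $DD'=H_3^2$ and $DD'=H_2H_3$ in the first relation, and $DD'=H_1H_2$ in the second, we get
\[
H_1^2H_3^2=H_1H_2H_3^2=H_1H_2^2H_3=H_1^2H_2H_3.
\]
If $c$ is this common value, then
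\[
(xH_1+yH_2+zH_3)^4=6c\,xz\,(xz+2xy+2yz+2y^2)=6c\,xz\,\big((x+2y)(z+2y)-2y^2\big).
\]
Here $c\neq0$ because $X$ has an ample class, and the last factor is a quadratic form of rank $3$. So the quartic form vanishes on exactly two planes of $\N^1(X)$. But it vanishes on every facet of $\Nef(X)$, and there are at least three facets. This is a contradiction.
\end{proof}

\section{Finite morphisms onto $Y\times\p^1$}\label{sec-finite}

Throughout this section $X$ satisfies $(*)$, and $f\colon X\to Y$ and $g\colon X\to\p^1$ are fibrations such that $\phi=f\times g$ is finite and surjective. We write $d$ for the degree of $\phi$ and $F$ for a fibre of $g$. By Lemma \ref{lem-base}, $Y$ satisfies $(*)$ and $f$ is a Mori fibration.

\begin{prop}\label{prop-degree}
We have $d\le2$.
\end{prop}

The proof rests on the following identity.

\begin{lemma}\label{lem-duality}
There is a nef $\Q$-divisor $L$ on $Y$ with $K_X+\frac2dF\equiv f^*(K_Y+L)$. For all $D\in\N^1(Y)$,
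\begin{equation}\label{eq-slope}
\chi_X(f^*D+F)-\chi_X(f^*D)=\frac d2\,\big(\chi_Y(D)+\chi_Y(D-L)\big).
\end{equation}
In particular $\frac2d=1+\chi_Y(-L)$, so that $d=1$ if $L\equiv0$.
\end{lemma}

\begin{proof}
On a general fibre of $f$, the divisors $K_X$ and $F$ have degrees $-2$ and $d$. So $L$ exists by (A). The ramification divisor of $\phi$ is effective, hence nef, and its class is $f^*L+(2-\frac2d)F$. Restricting to $F$, which maps onto $Y$, we see that $L$ is nef.

As $\sO_F(F)$ is trivial, the polynomial $t\mapsto\chi_X(f^*D+tF)$ has degree at most $1$. Its value at $0$ is $\chi_Y(D)$. With $n=\dim X$, the identities \eqref{eq-chi} show that its value at $-2/d$ is
\[
(-1)^n\chi_X\big(K_X+\tfrac2dF-f^*D\big)=(-1)^n\chi_Y(K_Y+L-D)=-\chi_Y(D-L).
\]
Hence both sides of \eqref{eq-slope} are equal to its slope. For the last assertion, take $D=0$ and note that $\chi_X(F)=\chi(\p^1,\sO(1))=2$.
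\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-degree}]
We use induction on $\dim Y$. If $\dim Y\le1$, then $X$ is $\p^1$ or, by Lemma \ref{lem-surface}, $\p^1\times\p^1$, and $d=1$. If $Y$ is a surface of Picard number $1$, write $L\equiv-\lambda K_Y$. Then
\[
\frac2d=2+\frac{\lambda(\lambda-1)}2K_Y^2\ge2-\frac98>\frac23,
\]
so $d\le2$. In all remaining cases $\rho(Y)\ge2$.

Let $\pi\colon Y\to Z$ be a Mori fibration, to be chosen below, and let $X\xrightarrow{\,h\,}X'\to Z\times\p^1$ be the Stein factorization of $X\to Z\times\p^1$. The projections of $X'$ to $Z$ and to $\p^1$ are fibrations, because those of $X$ are. So $X'\to Z\times\p^1$ is again a morphism of the kind considered in this section. Let $d',F',L'$ be its data. By induction $d'\le2$. The morphism $h$ maps a general fibre of $f$ onto a general fibre of $X'\to Z$, with some degree $m\ge1$. Since $F=h^*F'$, we have $d=md'$.

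For classes pulled back from $Z$, the left side of \eqref{eq-slope} is the same for $X$ and for $X'$, by \eqref{eq-chi} applied to $h$. Equating the right sides and rearranging, we find for all $D\in\N^1(Z)$
\begin{equation}\label{eq-compare}
2(m-1)\chi_Z(D)+m\big(\chi_Y(\pi^*D-L)-\chi_Y(\pi^*D)\big)=\chi_Z(D-L')-\chi_Z(D).
\end{equation}
Put $k=\dim Z\ge1$.

\textit{Case 1: $L$ is not ample.} Choose $\pi$ to contract an extremal ray on which $L$ vanishes. Then $L$ is numerically a pullback from $Z$, so both differences in \eqref{eq-compare} have degree less than $k$ in $D$. As $\chi_Z$ has degree $k$, we get $m=1$ and $d=d'\le2$.

\textit{Case 2: $L$ is ample.} By Lemma \ref{lem-dichotomy} we can choose $\pi$ of relative dimension $1$. Let $\ell$ be a general fibre, and put $K=K_Y-\pi^*K_Z$. Let $H$ be very ample on $Z$, let $C\subseteq Z$ be the smooth curve cut out by $k-1$ general members of $|H|$, and let $T=\pi^{-1}(C)$. By Bertini's theorem \cite[Lem.~5.17]{KM98} and adjunction, $T$ is a surface with canonical singularities and $K|_T=K_{T/C}$. Its minimal resolution is crepant, and is obtained from a $\p^1$-bundle over $C$ by blowing up points. Therefore
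\begin{equation}\label{eq-K2}
K^2\cdot T\le0 .
\end{equation}

Put $D=tH$ in \eqref{eq-compare} and expand by \eqref{eq-RR}. The terms omitted in \eqref{eq-RR} contribute only in degree at most $k-2$ in $t$. The coefficients of $t^k$ and $t^{k-1}$ give
\[
m\,(L\cdot\ell)=2(m-1),\qquad -(m-1)K_Z\cdot C+\frac m2\,L\,(L+K_Y)\cdot T=-L'\cdot C .
\]
The first equation shows that $m\ge2$. It also turns the second into
\begin{equation}\label{eq-second}
m\,L\,(L+K)\cdot T=-2\,L'\cdot C ,
\end{equation}
because $L\cdot\pi^*K_Z\cdot T=(L\cdot\ell)(K_Z\cdot C)$. Finally, it says that $mL+(m-1)K$ has degree $0$ on $\ell$. This class is thus pulled back from $Z$, and $(mL+(m-1)K)^2\cdot T=0$. Eliminating $LK\cdot T$ by means of \eqref{eq-second}, we obtain
\[
m(m-2)\,(L^2\cdot T)+(m-1)^2\,(-K^2\cdot T)+4(m-1)\,(L'\cdot C)=0 .
\]
The three terms are nonnegative, by the ampleness of $L$, by \eqref{eq-K2}, and by the nefness of $L'$. Hence $m=2$ and $L'\cdot H^{k-1}=0$. Since $L'$ is semiample, $L'\equiv0$. Lemma \ref{lem-duality} gives $d'=1$, and so $d=2$.
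\end{proof}

\begin{lemma}\label{lem-pic}
Suppose that $d=2$. Then $L$ can be chosen integral, the double cover $\phi$ is associated with $\sO_Y(L)\boxtimes\sO_{\p^1}(1)$, and $-K_Y-L$ is ample. Moreover $\phi^*\colon\Pic(Y\times\p^1)\to\Pic(X)$ is onto, and the branch divisor is prime.
\end{lemma}

\begin{proof}
The first sentence follows by comparing $K_X\equiv f^*(K_Y+L)-F$ with the canonical class of a double cover. Thus $X$ is given by $z^2=s_0u^2+s_1uv+s_2v^2$, where $s_i\in H^0(Y,2L)$ and $u,v$ are coordinates on $\p^1$. By Lemma \ref{lem-duality} we have $L\not\equiv0$, so the section $s_1^2-4s_0s_2$ of $\sO_Y(4L)$ vanishes at some point $y$. Over $y$ the equation becomes $z^2=w^2$ for a linear form $w(u,v)$, possibly zero. The curve $\Gamma=\{z=w\}\subseteq f^{-1}(y)$ has $F\cdot\Gamma=1$. For every divisor $D$ on $X$, the divisor $D-(D\cdot\Gamma)F$ is therefore linearly equivalent to a pullback from $Y$, by (A). So $\phi^*$ is onto, and Lemma \ref{lem-prime} applies.
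\end{proof}

\section{Proof of the theorems}\label{sec-proof}

We first iterate the results of the previous section.

\begin{prop}\label{prop-structure}
Let $X$ satisfy $(*)$. There are a variety $S$ satisfying $(*)$ with no fibration onto $\p^1$, integers $k,r_0\ge0$ and $r_1,\dots,r_k\ge1$, and nef divisors $N_1,\dots,N_k$ on $S$, such that
\[
X\cong(\p^1)^{r_0}\times(V_1\times_S\cdots\times_SV_k),
\]
where $V_j$ is a double cover of $(\p^1)^{r_j}\times S$ associated with $L_j=\sO(1,\dots,1)\boxtimes\sO_S(N_j)$, and the empty fibre product is $S$. Moreover, with $M=(\p^1)^{r_0+\dots+r_k}\times S$, the following hold.
\begin{enumerate}
\item[1.] The divisor $-K_S-\sum_jN_j$ is ample.
\item[2.] The pullback $\Pic(M)\to\Pic(X)$ is onto.
\item[3.] In the tower $X=M_k\to\dots\to M_0=M$, where $M_j\to M_{j-1}$ is the base change of the $j$-th double cover, every step has prime branch divisor.
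\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\dim X$. If $X$ has no fibration onto $\p^1$, take $S=X$. Otherwise, Lemma \ref{lem-dichotomy} and Proposition \ref{prop-degree} give a finite surjection $X\to Y\times\p^1$ of degree $d\le2$, and $Y$ has a description as in the statement. We use the notation of the statement for this description of $Y$. Let $\psi\colon Y\to M$ be the projection, and regard the $L_j$ as divisors on $M$. Then
\begin{equation}\label{eq-tower}
K_Y\sim\psi^*\Big(K_M+\sum_jL_j\Big),\qquad \psi_*\sO_Y=\bigoplus_{J\subseteq\{1,\dots,k\}}\sO_M\Big(-\sum_{j\in J}L_j\Big).
\end{equation}
If $d=1$, then $X\cong Y\times\p^1$, and we increase $r_0$ by one.

Suppose that $d=2$, and let $L$ be as in Lemma \ref{lem-pic}. By property 2, $L\sim\psi^*A$ for a divisor $A$ on $M$. It is nef, and $-K_M-\sum_jL_j-A$ is ample. On each factor $\p^1$ the divisor $-K_M$ has degree $2$. Hence $A$ has degree $0$ on the factors $\p^1$ that belong to $V_1,\dots,V_k$, and degree $0$ or $1$ on each of the other $r_0$ factors. The component $N_{k+1}$ of $A$ in $\Pic(S)$ is nef, and $-K_S-\sum_{j\le k+1}N_j$ is ample.

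If $J\ne\emptyset$, then $2A-\sum_{j\in J}L_j$ has degree $-1$ on some factor $\p^1$, so it has no sections. By \eqref{eq-tower}, $H^0(Y,2L)=H^0(M,2A)$. The equation of the double cover $X\to Y\times\p^1$ is therefore pulled back from $M\times\p^1$. It is even pulled back from $(\p^1)^{r_{k+1}}\times S$, where $(\p^1)^{r_{k+1}}$ consists of the new factor and the factors on which $A$ has degree $1$. There it defines the required double cover $V_{k+1}$. Properties 2 and 3 for $X$ follow from those for $Y$ and Lemma \ref{lem-pic}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-druel}--\ref{thm-general}]
Write $X$ as in Proposition \ref{prop-structure}. By property 2, $\dim X-\rho(X)=\dim S-\rho(S)$. By Lemma \ref{lem-dichotomy}, this number is $0$ if $S$ is a point, and $1$ otherwise.

If $N_j$ is a pullback under a fibration $S\to B$, then so is the equation of $V_j$. In that case $V_j=V'_j\times_BS$ for a double cover $V'_j$ of $(\p^1)^{r_j}\times B$. All branch divisors that occur below are prime, since by property 3 they have prime pullbacks under flat surjective morphisms.

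Taking $B$ to be a point, we split off a factor $V_j'$ for each $j$ with $N_j\sim0$. So $X\cong X_1\times X_2$, where $X_1$ is the product of $(\p^1)^{r_0}$ and these $V'_j$, and $X_2$ is the fibre product over $S$ of the remaining $V_j$. By Lemma \ref{lem-base}, $X_1$ and its factors satisfy $(*)$. Their Picard numbers equal their dimensions, as they are finite over products of lines. A factor $V'_j$ of dimension at most $2$ is thus $\p^1$ or $\p^1\times\p^1$, by Lemma \ref{lem-surface}. Hence $X_1$ has the form described in Theorem \ref{thm-druel}. If $\rho(X)=\dim X$, then $X=X_1$, and Theorem \ref{thm-druel} is proved.

Suppose that $\rho(X)=\dim X-1$. By Lemma \ref{lem-surface} and Propositions \ref{prop-3f} and \ref{prop-4f}, $S$ is $\p^2$, an $E_8$-surface, or a threefold as in item 2 or 3 of Theorem \ref{thm-3f}. If all the $N_j$ are trivial, then $X_2=S$. Otherwise we use property 1. The $N_j$ are nonnegative integral combinations of the ample generator $H$ of $\Pic(S)$ if $S$ is a surface, and of $H_1,H_2$ if it is a threefold. So $-K_S$ is neither $H$ nor $H_1+H_2$. This excludes the $E_8$-surfaces, the hypersurfaces of degree $(2,2)$, and the double covers of item 3. Up to exchanging $H_1$ and $H_2$, the remaining possibilities are the following.
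\[
\begin{array}{l|c|c|l}
S&-K_S&\text{nontrivial }N_j&X_2\\ \hline
\p^2&3H&H\ \text{ or }\ 2H&\text{Construction \ref{const-p2}.1}\\
&&H,\ H&\text{Construction \ref{const-p2}.2}\\ \hline
\text{hypersurface of degree }(1,1)&2H_1+2H_2&H_1+H_2&\text{Construction \ref{const-W}.1}\\
&&H_1&\text{Construction \ref{const-W}.2}\\
&&H_1,\ H_2&\text{Construction \ref{const-W}.3}\\ \hline
\text{hypersurface of degree }(1,2)&2H_1+H_2&H_1&\text{Construction \ref{const-W}.2}
\end{array}
\]
In the last three rows we have used that $V_j=U_{r_j}\times_{B_i}S$ when $N_j\sim H_i$. The assertion about finite morphisms of degree $1$, $2$ or $4$ is clear from the list. This proves Theorem \ref{thm-general}.

A product with an $E_8$-surface is singular in codimension $2$, so Theorem \ref{thm-main} follows. Its three-dimensional case is Theorem \ref{thm-3f}.
\end{proof}

\end{document}
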